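\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Stretched Exponential Relaxation with Finitely Many Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{The stretched exponential as a finite sum}

With unit amplitude and unit time constant, the stretched exponential is
\begin{equation}\label{mixture}
  \phi(t)=\exp(-t^\beta)=\int_0^\infty P(s,\beta)\,e^{-st}\,ds,\qquad 0<\beta<1 .
\end{equation}
The function goes back to Kohlrausch,\cite{Kohlrausch} and the series for the rate distribution $P(s,\beta)$ was established by Pollard.\cite{Pollard} Johnston analyzed this distribution in detail.\cite{Johnston} Elton's review collects its properties and contrasts parallel models, in which independent units relax at different rates, with serial ones.\cite{Elton} A model with finitely many states must replace the integral by a finite sum. We ask how close $N$ states can come to $\phi$, and whether it matters how they are connected.

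Kammler proved that the best uniform fit by $N$ real exponentials exists and has positive weights.\cite{Kammler} Feldmann \& Whitt gave a fitting algorithm for the Weibull distribution, whose tail is $\phi$.\cite{FW} Zhong, Loy \& Anderssen analyzed midpoint rules for equation \ref{mixture},\cite{ZLA} and Mauro \& Mauro optimized series of up to twelve terms numerically.\cite{Mauro} The error decays geometrically in $N$ when the rates, or the times, are confined to a compact subinterval of $(0,\infty)$.\cite{Koyama,BH} Neither is the case here.

The strongest earlier result we know is Darrow's.\cite{Darrow} For a rate density on $[1,\infty)$ comparable to $s^{-1-\beta}$, his Theorems 2.1 and 3.1 show that the best error with $N$ real rates is $\exp(-\pi\sqrt{2\beta N}+O(\ln N))$. This fixes the error up to an undetermined power of $N$.\footnote{Since $P(s,\beta)$ is not supported away from zero, Darrow's upper bound does not literally cover $\phi$. We nevertheless regard the leading exponent as his.} We find the power and the constant for $\phi$, and we remove the restriction to real rates. The result is a counterpart of Stahl's asymptotic formula for rational approximation of $x^\alpha$.\cite{Stahl}

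We compare a small class of fits with a large one. The class $\mathcal P_N$ of parallel models consists of the sums $\sum_{j=1}^N g_je^{-s_jt}$ with $s_j>0$, $g_j\ge0$ and $\sum g_j=1$. The class $\mathcal E_N$ consists of the real functions $g$ that satisfy
\begin{equation}\label{class}
  \prod_{j=1}^N\Big(\frac{d}{dt}+\lambda_j\Big)\Big(\frac{d}{dt}+\bar\lambda_j\Big)\,g=0
\end{equation}
for some complex $\lambda_1,\dots,\lambda_N$. It contains $\mathcal P_N$, every sum of $N$ damped oscillations, and the real part of $u^{T}e^{tQ}v$ for every $N\times N$ matrix $Q$. So it covers serial models, and all Markov models with $N$ transient states. Put
\[
  \gamma=\frac{\beta}{1-\beta},\qquad
  I=\int_0^{\pi/2}\cos^{\gamma-1}\theta\,d\theta=\frac{\sqrt\pi\,\Gamma(\gamma/2)}{2\,\Gamma((\gamma+1)/2)} .
\]

\noindent{\bf Theorem.} {\it Fix $0<\beta<1$, and let $\mathcal C_N$ be either $\mathcal P_N$ or $\mathcal E_N$. As $N\to\infty$,
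\begin{equation}\label{main}
  \inf_{g\in\mathcal C_N}\ \sup_{t\ge0}|\phi(t)-g(t)|\ \sim\ C_\beta\,N^{1/4-\beta/2}\,e^{-\pi\sqrt{2\beta N}},
\end{equation}
with the same constant in both cases,
\[
  C_\beta=\frac{4\pi}{\Gamma(1-\beta)}\,(2I)^{\beta-1}\Big(\frac{\pi\sqrt{2\beta}}{e}\Big)^{1/2-\beta}.
\]
For $\beta=1/2$ the right side of equation \ref{main} is $4e^{-\pi\sqrt N}$.}
\medskip

Several of our tools are borrowed. Darrow's proof also uses a nonnegative test function vanishing at the rates, Jensen's inequality, quantile nodes and a trapezoidal rule with tapered spacing.\cite{Darrow} Tapered spacing was studied earlier by Trefethen, Nakatsukasa \& Weideman.\cite{TNW} Gauss rules for rational functions come from multipoint Pad\'e approximation.\cite{GL} Building one equilibrium measure as a superposition of simpler ones follows Buyarov \& Rakhmanov,\cite{BR} and our weak limits are a form of two-scale convergence.\cite{Nguetseng} The new steps are the sharp local bound for arbitrary complex rates (Lemma 3), and a construction that attains it and also treats the slowest rates optimally.

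\subsection{Mathematical preliminaries}

Constants $C$ may depend on $\beta$ and on parameters declared fixed, but never on $N$ or on the fit. We write $y_+=\max(y,0)$, $y_-=\max(-y,0)$, and $V^\pm(x)=V(x\pm i\pi/2)$.

We use two standard facts about oscillatory integrals.\cite[Theorems 7.7.1, 7.7.5]{Hormander} Suppose that $A$ is supported in an interval of bounded length, on which $A$, $S'/\lambda$ and all their derivatives are bounded uniformly. If $|S'|\ge\lambda/C$, then $\int Ae^{iS}=O(\lambda^{-j})$ for every $j$. If $S'(x_*)=0$ and $|S'(x)|\ge\lambda|x-x_*|/C$, then
\begin{equation}\label{stat}
  \int Ae^{iS}=A(x_*)\,e^{iS(x_*)\pm i\pi/4}\sqrt{2\pi/|S''(x_*)|}+O(\lambda^{-3/2}),
\end{equation}
where the sign is that of $S''(x_*)$.

\subsubsection{The distribution of log rates}

Let $w(y)=e^yP(e^y,\beta)$, so that $\phi(t)=\int\exp(-te^y)\,w(y)\,dy$. Pollard's series is
\[
  w(z)=\frac1\pi\sum_{j\ge1}\frac{(-1)^{j+1}\Gamma(j\beta+1)\sin(j\pi\beta)}{j!}\,e^{-j\beta z}.
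\]
It shows that $w$ is entire, and that for $\re z\ge0$
\begin{equation}\label{fast}
  w(z)=c\,e^{-\beta z}\big(1+O(e^{-\beta\re z})\big),\qquad c=\frac{\beta}{\Gamma(1-\beta)} .
\end{equation}
On the real line $w$ is positive. As $y\to-\infty$ it is asymptotic to a constant times $e^{-\gamma y/2}\exp(-ae^{-\gamma y})$, where $a=(1-\beta)\beta^\gamma$.\cite[Section 2.5]{Zolotarev} Hence $w(y)\le Ce^{-\beta y_+}$ and
\begin{equation}\label{both}
  \ln w(y)=-\beta y_+-ae^{-\gamma y}+O(1+y_-)\qquad(y\in\mathbb R).
\end{equation}

\subsubsection{Two potentials}

Let $k(y)=\ln\coth(|y|/2)=2\sum_{j\ \mathrm{odd}}e^{-j|y|}/j$, which has integral $\pi^2/2$. Let $\mu(x)=(1-e^{-2x})^{-1/2}$ for $x>0$, and $\mu(x)=0$ otherwise. Direct integration gives $\int_0^\infty(\mu-1)=\ln2$ and $\int\mu(x)e^{-\gamma x}dx=I$. Also
\begin{equation}\label{hard}
  (k*\mu)(x)=\pi\arcsin\big(\min(1,e^x)\big)\le\pi^2/2 .
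\end{equation}
Indeed, termwise integration gives $\int_1^\infty\ln\frac{s+X}{s-X}\,\frac{ds}{\sqrt{s^2-1}}=\pi\arcsin X$ for $|X|<1$. Continue this to $\im X>0$ and take the real part of the boundary value at $X=e^x$.

Next let $\nu(x)=\int_0^\infty\gamma e^{-\gamma\xi}\mu(x-\xi)\,d\xi$. This function is nonnegative and bounded, vanishes for $x<0$, and tends to 1 exponentially fast. It satisfies $\int_0^\infty(\nu-1)=\ln2-1/\gamma$. By equation \ref{hard},
\begin{equation}\label{soft}
  2(k*\nu)(x)\ge\pi^2-2\pi e^{-\gamma x}\int_0^\infty\gamma e^{-\gamma\xi}\arccos(e^{-\xi})\,d\xi
  =\pi^2-\frac{\pi^2e^{-\gamma x}}{\gamma I}.
\end{equation}
In the last step, integration by parts turns the integral into $\int_0^{\pi/2}\cos^\gamma\theta\,d\theta=\pi/(2\gamma I)$.

\subsubsection{The number of terms}

For a small tolerance $\eps$, define $\Lambda$, $y_0$ and $y_1$ by
\[
  \eps=2c\,e^{-\Lambda},\qquad ae^{-\gamma y_0}=\frac{\Lambda}{\gamma I},\qquad y_1=\Lambda^{2/3}.
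\]
Then $y_0<0$ and $y_0=O(\ln\Lambda)$. Define $\mathcal N(\Lambda)$ by
\begin{equation}\label{count}
  \pi^2\mathcal N(\Lambda)=\frac{\Lambda^2}{2\beta}-\frac{\Lambda}{2\beta}\Big(\ln\frac{\Lambda}{\pi^2}-1\Big)+\Lambda\Big(\ln2-y_0-\frac1\gamma\Big).
\end{equation}
The next two subsections prove the following statements as $\eps\to0$.
\begin{itemize}
  \item[(A)] If $g\in\mathcal E_N$ has uniform error less than $\eps$, then $N\ge\mathcal N(\Lambda)-o(\Lambda)$.
  \item[(B)] Some $g\in\mathcal P_N$ with $N\le\mathcal N(\Lambda)+o(\Lambda)$ has uniform error at most $(1+o(1))\eps$.
\end{itemize}
They imply the theorem. Let $\Lambda_N$ be the large solution of $\mathcal N(\Lambda_N)=N$. Since $\mathcal N'(\Lambda)\sim\Lambda/(\beta\pi^2)$, we may apply (A) at $\Lambda_N+\delta$ and (B) at $\Lambda_N-\delta$, for any fixed $\delta>0$. So both infima are $2c\,e^{-\Lambda_N+o(1)}$. Using $\gamma a=\beta^{1+\gamma}$, equation \ref{count} becomes
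\[
  2\beta\pi^2\mathcal N(\Lambda)=\Lambda^2+2\Lambda\ln\Big[\frac{\pi\,2^\beta I^{\beta-1}}{\beta}\Big(\frac\Lambda e\Big)^{1/2-\beta}\Big].
\]
Thus $\Lambda_N$ equals $\pi\sqrt{2\beta N}$ minus this logarithm, up to $o(1)$. This gives equation \ref{main}.

\subsection{The lower bound}

Let $g\in\mathcal E_N$ have error less than $\eps$, and put $r=(\phi-g)/\eps$. We may assume that every $\re\lambda_j>0$. Indeed, $g$ is bounded and so has no growing terms, which lets us replace any $\lambda_j$ with negative real part by 1. Multiplying $g$ by $e^{-\delta t}$, with $\delta$ small, then shifts all the rates to the right and keeps the error below $\eps$.

\subsubsection{Test functions}

Write $\lambda_j=e^{\ell_j+i\alpha_j}$ with $|\alpha_j|<\pi/2$, and define
\[
  B(z)=\prod_j\tanh\frac{z-\ell_j}{2},\qquad
  b(z)=\prod_j\frac{\cosh(z-\ell_j)-\cos\alpha_j}{\cosh(z-\ell_j)+1},
\]
\[
  U(y)=-\ln B(y)^2=2\sum_jk(y-\ell_j),\qquad D(y)=\sum_j\sech(y-\ell_j).
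\]
In the variable $s=e^z$ we have $b=\prod(s-\lambda_j)(s-\bar\lambda_j)/(s+|\lambda_j|)^2$. Checking one factor at a time gives, on the real line,
\begin{equation}\label{bfacts}
  B^2\le b\le e^{-D/2},\qquad |B^+|=1,\qquad |b^+|\le1,\qquad |(b^+)'|\le2D .
\end{equation}
Also $D(y+x)\le e^{|x|}D(y)$. For a function $V$ on the real line, put
\[
  \check V(t)=\frac1{2\pi}\int_0^\infty V(\ln\omega)\,e^{i\omega t}\,d\omega,\qquad
  T(V)=\int_0^\infty r(t)\,\check V(t)\,dt .
\]

\noindent{\bf Lemma 1.} {\it Let $W$ be smooth, with $W$ and $W'$ of Gaussian decay, and let $\tau$ be real. Then
\begin{equation}\label{carlson}
  |T(e^{i\tau x}b^+W)|\le C\sum_{l\in\mathbb Z}\big(1+|\tau|+D(l)\big)^{1/2}\sup_{|x-l|\le1}\big(|W|+|W'|\big).
\end{equation}
If $H(z)$ is a constant multiple of $e^{i\tau z}e^{-(z-x_0)^2/L^2}$, with $x_0$ real and $L>0$, then}
\begin{equation}\label{identity}
  \frac1\eps\int w\,b\,H\,dy=T(b^+H^+)+\overline{T\big(b^+\overline{H^-}\big)} .
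\end{equation}

\noindent{\it Proof.} By Cauchy--Schwarz and Plancherel, the Fourier transform of a function $v(\omega)$ has $L^1$ norm at most $C\|v\|_2^{1/2}\|v'\|_2^{1/2}$. This bound is invariant under dilation. So a function $V$ supported in $[l-1,l+1]$ has $\|\check V\|_1\le C\|V\|_\infty^{1/2}\|V'\|_\infty^{1/2}$. A smooth partition of unity, equation \ref{bfacts} and $|r|\le1$ now give equation \ref{carlson}.

The function $\psi(s)=b(\ln s)H(\ln s)$ lies in the Hardy space $H^2$ of the right half plane. By the Paley--Wiener theorem, $\psi(s)=\int_0^\infty\Psi(t)e^{-st}dt$, where $\Psi$ is the inverse Fourier transform of $\psi(i\omega)$. By the estimate just proved, $\Psi\in L^1$. Since $\psi$ vanishes at each $\lambda_j$ and $\bar\lambda_j$ with multiplicity, equation \ref{class} gives $\int\Psi g=0$. Fubini's theorem gives $\int\Psi\phi=\int wbH$. Splitting $\Psi$ into its positive and negative frequencies gives equation \ref{identity}. \done

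\noindent{\bf Lemma 2.} {\it For every real $y$,}
\begin{equation}\label{crude}
  \int_y^{y+1}w\,b\ \le\ C\eps\sqrt{q},\qquad q=1+(\Lambda-\beta y_+)_+ .
\end{equation}

\noindent{\it Proof.} On $[y,y+1]$ we have $w\le C\eps e^{q}$. If $D(y)\ge2e\,q$, then $b\le e^{-q}$ there and we are done. Otherwise use $H(z)=e^{-(z-y)^2}$ in Lemma 1. The integrand $wbH$ is nonnegative, and its integral is at most $C\eps(1+D(y))^{1/2}$. \done

\subsubsection{The density of rates at one scale}

Lemma 2 loses a constant factor, which the next lemma recovers. The idea is that, at each scale, a nearly optimal residual oscillates at a definite frequency and has no higher harmonics. Fix $L\ge1$ and let
\[
  h(x)=\frac{e^{-x^2/L^2}}{L\sqrt\pi},\qquad K(x)=\frac1{\pi\cosh2x},\qquad \chi=2K*h .
\]
Here $\int K=1/2$, and $\chi$ is an even probability density with $K/C\le\chi\le CK$. Put $y_2=(\Lambda-\Lambda^{1/3})/\beta$.
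\medskip

\noindent{\bf Lemma 3.} {\it For $y_1\le y\le y_2$, define $n=n(y)$ by $\pi^2n+\frac12\ln n=\Lambda-\beta y$. Then, uniformly in $y$, $N$ and $g$,}
\begin{equation}\label{sharp}
  (\chi*U)(y)\ge\pi^2n-\frac{\pi^2}{2L^2}-o(1).
\end{equation}

\noindent{\it Proof.} Suppose that this fails by a fixed $\delta>0$ along a sequence of $\eps\to0$, fits $g$ and points $y$. Along this sequence $n\to\infty$. Move the origin of log rates to $y$. That is, replace $\ell_j$ by $\ell_j-y$, $w(x)$ by $w(y+x)$, and $r(t)$ by $r(e^{-y}t)$. Lemma 1 is unchanged. Put
\[
  p(x)=e^{(\pi^2n-\beta x)/2}B(x),\qquad R(z)=\frac{b(z)}{B(z)^2}=\prod_j\Big(1+\frac{1-\cos\alpha_j}{\cosh(z-\ell_j)-1}\Big).
\]
On the real line $R\ge1$. Since $\chi$ is even, our assumption reads
\begin{equation}\label{assume}
  \int\chi\ln p^2\ \ge\ \frac{\pi^2}{2L^2}+\delta .
\end{equation}
For $x\ge-y/2$, equation \ref{fast} and Lemma 2 give
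\begin{equation}\label{local}
  \frac{wb}{\eps}=(1+o(1))\,\frac{\sqrt n}{2}\,p^2R,\qquad \int_x^{x+1}p^2R\le C(1+|x|).
\end{equation}
For $x\le-y/2$ we have $\Lambda\le(2|x|)^{3/2}$, so $wb/\eps$ and $p^2R$ are both at most $\exp(C|x|^{3/2})$. This range contributes $o(1)$ to their integrals against any fixed Gaussian.

{\it Step 1: compactness.} These bounds give $\int hp^2R\le C$ and $\int K(\ln p^2)_+\le C$. With equation \ref{assume} we obtain
\begin{equation}\label{logbound}
  \int K\,|\ln p^2|\le C .
\end{equation}
This has three consequences.

First, $D/2\le U=\pi^2n-\beta x-\ln p^2$. Integrating over $[0,1]$ gives $D(0)\le Cn$.

Second, Jensen's inequality gives $\int h\ln(p^2R)\le C$, and so $\int h\ln R\le C$. Since $\ln R(x)\ge\frac12\sum(1-\cos\alpha_j)\sech(x-\ell_j)$, it follows that
\[
  \sum_j(1-\cos\alpha_j)\sech\ell_j\le C .
\]
The product formula now shows that $R$ is locally uniformly bounded in the strip $0<\im z<2\pi$, and that $R(i\pi)\ge1/C$.

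Third, let
\[
  Z(z)=e^{(\pi^2n-\beta z)/2}B(z)\,e^{i\Theta(z)},\qquad \Theta(z)=\pi nz-\frac{\beta z^2}{2\pi}.
\]
Then $|Z|=|p|$ on the real line, and $|Z^+|=1$. For $0<\theta<\pi$,
\begin{equation}\label{poisson}
  \ln|Z(x+i\theta)|=\frac1\pi\int\frac{\sin2\theta}{\cosh2(x-x')-\cos2\theta}\,\ln|p(x')|\,dx' .
\end{equation}
For $\theta<\pi/2$ this is the Poisson formula of the strip. It holds for the logarithm of the modulus of each factor of $B$, and for the remaining term $\frac12(\pi^2n-\beta x)(1-2\theta/\pi)$. It extends to $\theta<\pi$ because both sides are odd about $\theta=\pi/2$. By equation \ref{logbound}, $\ln|Z|$ is therefore locally uniformly bounded in $0<\im z<\pi$.

A direct calculation gives
\[
  G(x):=e^{2\pi inx}\,b^+(x)=Z^+(x)^2R^+(x)\,e^{i\beta x^2/\pi+i\beta\pi/4}.
\]
By Montel's theorem we can pass to a subsequence along which $G$ and its derivatives converge locally uniformly. The limit $G_\infty$ is analytic and not identically zero, and $|G_\infty|\le1$.

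Let $\rho(\xi)=r(2\pi ne^{-\xi})$. Passing to a further subsequence, we may assume that for each integer $m$ the function $\rho(\xi)e^{-2\pi imn\xi}$ has a weak-$*$ limit $\rho_m$ in $L^\infty$. As $\rho$ is real, $\rho_{-m}=\bar\rho_m$.

{\it Step 2: the harmonics.} Fix $m\ge1$ and $x_0$, and let $W(x)=h^+(x-x_0)$. We claim that
\begin{equation}\label{harmonic}
  \frac{|T(e^{-2\pi i(m-1)nx}\,b^+W)|}{\sqrt{mn}}\ \longrightarrow\ \Big|\int\rho_m(\xi-\ln m)\,G_\infty(\xi)W(\xi)\,d\xi\Big| .
\end{equation}
By equation \ref{carlson} and $D(l)\le Cne^{|l|}$, cutting off $W$ smoothly outside a large interval changes both sides by an arbitrarily small amount. So we may take $W$ to have compact support. For $V=e^{-2\pi imnx}GW$ and $t=2\pi mn\,e^{-\xi}$ we have
\[
  \check V(t)=\frac1{2\pi}\int G(x)W(x)\,e^x\exp\big(2\pi imn(e^{x-\xi}-x)\big)\,dx .
\]
The phase is stationary at $x=\xi$. For $\xi$ in a fixed large interval, equation \ref{stat} gives
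\[
  \check V(t)\,\Big|\frac{dt}{d\xi}\Big|=\sqrt{mn}\;e^{i\pi/4+2\pi imn(1-\xi)}\,G(\xi)W(\xi)+O(n^{-1/2}).
\]
For all other $t\ge0$ the phase is nonstationary, and $\check V(t)=O((n+t)^{-2})$. Integrating against $r(t)=\rho(\xi-\ln m)$ proves equation \ref{harmonic}.

Now let $m\ge2$, and apply equation \ref{identity} to
\[
  H(z)=\exp\big(-(m-1)n(2\pi iz+\pi^2)\big)\,h(z-x_0).
\]
Then $H^+=e^{-2\pi i(m-1)nx}W$. On the real line $H$ carries the factor $e^{-\pi^2(m-1)n}$, and $H^-$ carries its square. By equations \ref{local} and \ref{carlson}, the left side and the last term of equation \ref{identity} tend to zero. Hence the integral in equation \ref{harmonic} vanishes for every $x_0$. The Fourier transform of $h^+$ has no zeros, so Wiener's theorem gives $\rho_m(\xi-\ln m)G_\infty(\xi)=0$ almost everywhere. The zeros of $G_\infty$ are isolated. Therefore $\rho_m=0$ whenever $|m|\ge2$.

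Let $\mathcal F_J\ge0$ be the Fej\'er kernel of order $J$. The weak-$*$ limits of the nonnegative functions $(1\pm\rho(\xi))\,\mathcal F_J(\vartheta-2\pi n\xi)$ are
\[
  1\pm\Big(\rho_0+\frac{2J}{J+1}\re(\rho_1e^{i\vartheta})\Big).
\]
These are nonnegative for every $J$ and $\vartheta$, so $|\rho_1|\le1/2$ almost everywhere.

Finally take $H=h$ in equation \ref{identity}, whose right side is then $2\re T(b^+h^+)$. Use equation \ref{local} on the left and equation \ref{harmonic} with $m=1$ on the right. Since $\int|h^+|=e^{\pi^2/(4L^2)}$, we get
\begin{equation}\label{meansquare}
  \int hp^2\le\int hp^2R\le2e^{\pi^2/(4L^2)}+o(1).
\end{equation}

{\it Step 3: from the mean square to the geometric mean.} The function $F(z)=(L\sqrt\pi)^{-1/2}e^{-z^2/(2L^2)}Z(z)$ is bounded and analytic in $0\le\im z\le\pi/2$. Its Poisson formula on the middle line is
\[
  F(x+i\pi/4)=(K*F)(x)+(K*F^+)(x).
\]
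We have $|F^+|=e^{\pi^2/(8L^2)}\sqrt h$, so
\[
  \int\sqrt h\;|K*F^+|\le\tfrac12e^{\pi^2/(8L^2)} .
\]
On the real line $F=\sqrt h\,p\,e^{i\Theta}$ with $p$ real. Thus for each $x$ there is a $\vartheta$ such that $|K*F|(x)=\big(K*(\sqrt h\,p\cos(\Theta-\vartheta))\big)(x)$. By Cauchy--Schwarz,
\[
  |K*F|^2\le\big(K*(hp^2)\big)\Big(\tfrac14+\tfrac12|K*e^{2i\Theta}|\Big).
\]
The bounded function $K*e^{2i\Theta}$ tends to zero pointwise, by the Riemann--Lebesgue lemma. Cauchy--Schwarz, dominated convergence and equation \ref{meansquare} now give
\[
  \int\sqrt h\;|K*F|\le\Big(\tfrac12\int hp^2\Big)^{1/2}\big(\tfrac14+o(1)\big)^{1/2}\le\tfrac12e^{\pi^2/(8L^2)}+o(1).
\]
Since $\sqrt{h(x)}\,|Z(x+i\pi/4)|\le|F(x+i\pi/4)|$, adding the two estimates gives
\[
  \int h(x)\,|Z(x+i\pi/4)|\,dx\le e^{\pi^2/(8L^2)}+o(1).
\]
By equation \ref{poisson} and Jensen's inequality,
\[
  \int\chi\ln p^2=4\int h(x)\ln|Z(x+i\pi/4)|\,dx\le\frac{\pi^2}{2L^2}+o(1).
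\]
This contradicts equation \ref{assume}. \done

\subsubsection{Adding up the scales}

We return to the original coordinates and prove (A). Let
\[
  \mu_0(y)=\mu(y-y_0),\qquad f_1=\chi*\one_{(-\infty,y_1)},\qquad f_2=\chi*\one_{(y_1,y_2)} .
\]
Then $\mu_0f_1+f_2\le\mu_0+Ce^{-2y_1}$, because $\mu_0\ge1$ to the right of $y_0$ and $f_2\le Ce^{-2y_1}$ to its left. We have $U\ge0$ and $\int U=\pi^2N$, and equation \ref{hard} gives $\int\mu_0U\le\pi^2N$. Hence
\begin{equation}\label{split}
  \pi^2N\,(1+Ce^{-2y_1})\ \ge\ \int\mu_0f_1U+\int_{y_1}^{y_2}\chi*U .
\end{equation}

For the first integral put $X=wB^2/(\eps\sqrt\Lambda)$. By Lemma 2, its integral over any unit interval is bounded. Write $U=\ln(w/(\eps\sqrt\Lambda))-\ln X$ and use $\mu_0\ln X\le\mu_0\ln\mu_0+X$ on $y>y_0$. The function $\mu\ln\mu$ is integrable on $(0,\infty)$. With equation \ref{both} this gives
\[
\begin{aligned}
  \int\mu_0f_1U&\ge\int\mu_0f_1\,\big(\Lambda-\beta y_+-ae^{-\gamma y}\big)\,dy-O(y_1\ln\Lambda)\\
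  &\ge\int_0^{y_1}(\Lambda-\beta y)\,dy+\Lambda\Big(\ln2-y_0-\frac1\gamma\Big)-o(\Lambda).
\end{aligned}
\]
In the second line we used $\int_0^\infty(\mu-1)=\ln2$ and $\int\mu_0\,ae^{-\gamma y}dy=\Lambda/\gamma$. We also used that $f_1-\one_{(-\infty,y_1)}$ is odd about $y_1$ and decays exponentially.

For the second integral, Lemma 3 applies with $\pi^2n=u-\frac12\ln(u/\pi^2)+o(1)$, where $u=\Lambda-\beta y$. It gives
\[
  \int_{y_1}^{y_2}\chi*U\ge\frac{\Lambda^2}{2\beta}-\int_0^{y_1}(\Lambda-\beta y)\,dy-\frac{\Lambda}{2\beta}\Big(\ln\frac\Lambda{\pi^2}-1\Big)-\frac{\pi^2\Lambda}{2\beta L^2}-o(\Lambda).
\]
Inserting both estimates in equation \ref{split} yields $N\ge\mathcal N(\Lambda)-\Lambda/(2\beta L^2)-o(\Lambda)$. Since $L$ is arbitrary, (A) follows. \done

\subsection{The upper bound}

We first discretize the fast part of $w$ by a trapezoidal rule. We then apply a Gauss rule to the result together with the slow part, which adds an error of only $o(\eps)$.

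\subsubsection{Fast rates}

Let $M=\Lambda^{1/3}$, $u=\Lambda-\beta y$ and $v=\sqrt{u^2+M^2}$. From now on $n$ denotes
\[
  n(y)=\frac1{\pi^2}\Big(v-\frac12\ln\frac v{\pi^2}\Big).
\]
On the real line $n\ge M/20$ and $n\sim v/\pi^2$. In the strip $|\im y|\le2$ the function $n$ is analytic, each of its derivatives is bounded, and $n''=O(1/M)$.

Put $y_a=\Lambda^{1/4}$ and $\Phi(y)=\frac12+\int_{y_a}^yn$. Let $y_b$ be the first point beyond $(\Lambda+M)/\beta$ at which $\Phi-\frac12$ is an integer. Let $x_j$ be the points of $(y_a,y_b)$ at which $\Phi$ is an integer. Since $\int_{-M}^{\Lambda}(v-u_+)\,du=O(M^2\ln\Lambda)$, their number satisfies
\begin{equation}\label{fastcount}
  \pi^2\int_{y_a}^{y_b}n=\frac{\Lambda^2}{2\beta}-\frac\Lambda{2\beta}\Big(\ln\frac\Lambda{\pi^2}-1\Big)-\Lambda y_a+o(\Lambda).
\end{equation}

The fast part is selected by the entire function
\[
  \eta(z)=\frac1{\sqrt\pi}\int_{-\infty}^{(z-y_1)/\Lambda^{1/8}}e^{-\xi^2}d\xi .
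\]
It satisfies $|\eta(z)|\le(1+o(1))\,\eta(\re z)$ for $|\im z|\le2$. For large $\Lambda$ we have $\eta(y)\le e^{-3\Lambda}$ when $y\le y_1/2$, and $1-\eta(y)\le e^{-3\Lambda}$ when $y\ge2y_1$.
\medskip

\noindent{\bf Lemma 4.} {\it Let $f_t(y)=w(y)\eta(y)\exp(-te^y)$. Uniformly for $t\ge0$,
\[
  \Big|\sum_j\frac{f_t(x_j)}{n(x_j)}-\int f_t\Big|\le(1+o(1))\,\eps .
\]
At $t=0$ the left side is $o(\eps)$.}
\medskip

\noindent{\it Proof.} The integral of $f_t$ outside $[y_a,y_b]$ is $O(\eps e^{-M})$. For $|\theta|\le\pi/2$ we have $|\exp(-te^{y+i\theta})|\le1$, and Taylor's formula gives
\[
  \im\Phi(y+i\theta)=\theta\,n(y)+O(|\theta|^3/M),\qquad \re\Phi(y+i\theta)=\Phi(y)+O(\theta^2).
\]
Let $q=e^{2\pi i\Phi}$. In the rectangle $[y_a,y_b]\times[-\pi/2,\pi/2]$, the equation $q=1$ holds only at the points $x_j$. The residue theorem gives
\[
  \sum_j\frac{f_t(x_j)}{n(x_j)}-\int_{y_a}^{y_b}f_t=2\re\int f_t\,\frac{q}{1-q}\,dz ,
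\]
where the path runs from $y_a$ to $y_b$ along the boundary of the upper half of the rectangle.

On the vertical sides $q/(1-q)$ is bounded, since $\re q\le0$ for small $\theta$ and $|q|$ is small otherwise. There $f_t=O(\eps e^{-M})$, so these sides contribute $o(\eps)$.

On the top side $|q|=e^{-\pi^2n+o(1)}$. We write $f_t\,q=Ae^{iS}$ there, with
\[
  S(y)=2\pi\Phi(y)-te^y,\qquad A=w^+\eta^+\exp\big(2\pi i(\Phi^+-\Phi)\big).
\]
By equation \ref{fast} and the definition of $n$,
\begin{equation}\label{amplitude}
  |A|\le(1+o(1))\,\frac\eps2\,\sqrt n\;e^{u-v}\,\eta\le(1+o(1))\,\frac\eps2\sqrt n .
\end{equation}
Each derivative of $A$ is $O(\eps\sqrt n)$, because $\Phi^+-\Phi$ has bounded derivatives. Replacing $q/(1-q)$ by $q$ costs $O(\eps\Lambda^{3/2}e^{-M/3})$. Near $y_a$ and $y_b$ we have $A=o(\eps)$, so we may cut $A$ off smoothly there.

It remains to show that $|\int Ae^{iS}|\le(\frac12+o(1))\eps$. We have $S'=2\pi n-te^y$ and $(\ln n)'=o(1)$. So for $t>0$, $S'$ has a single zero $y_t$, and $S''(y_t)=-(2\pi+o(1))\,n(y_t)$. Use a smooth partition of unity with one piece around $y_t$, and $O(\Lambda)$ further pieces of bounded length in $|y-y_t|\ge1$.

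On each further piece, $|S'|$ is comparable to $\max(n,te^y)$ and the higher derivatives of $S$ are $O(|S'|)$. Each such piece contributes $O(\eps n^{1/2-5})$, for a total of $O(\eps\Lambda M^{-9/2})=o(\eps)$. At $t=0$ only these pieces occur. By equations \ref{stat} and \ref{amplitude}, the piece around $y_t$ has modulus at most
\[
  (1+o(1))\,\frac{|A(y_t)|}{\sqrt{n(y_t)}}+O(\eps/M)\le\big(\tfrac12+o(1)\big)\eps .
\]
This proves the lemma. \done

\subsubsection{Slow rates}

\noindent{\bf Lemma 5.} {\it Let $\sigma$ be a finite positive measure on $\mathbb R$ with infinite support. Let $\ell_1,\dots,\ell_N$ be real, $N\ge2$, and let $B(y)=\prod\tanh((y-\ell_j)/2)$. There is a positive measure $\sigma_N$ with $N$ atoms such that}
\[
  \sup_{t\ge0}\Big|\int\exp(-te^y)\,d(\sigma-\sigma_N)\Big|\le C\ln N\int B^2\,d\sigma .
\]

\noindent{\it Proof.} Work in the variable $s=e^y$, so that $B(s)=\prod(s-e^{\ell_j})/Q(s)$ with $Q(s)=\prod(s+e^{\ell_j})$. Take the $N$-point Gauss rule of the measure $d\sigma/Q^2$, and multiply its weights by $Q^2$ to obtain $\sigma_N$. Its nodes and weights are positive. It integrates exactly every function $f/Q^2$, where $f$ is a polynomial of degree less than $2N$. A Gauss rule underestimates the integral of a monic polynomial of degree $2N$, so $\int B^2d\sigma_N\le\int B^2d\sigma$.

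Since $B(\zeta)B(-\zeta)=1$, the function $s\mapsto(1-B(\zeta)^2B(s)^2)/(\zeta+s)$ is one of those integrated exactly. For $t>0$, let $\Gamma$ consist of the arc $|\zeta|=1/t$, $|\arg\zeta|\le\pi/2+1/N$, together with the two rays leading outward from its ends. Then $e^{-st}=\frac1{2\pi i}\int_\Gamma e^{\zeta t}(\zeta+s)^{-1}d\zeta$, and therefore
\[
  \int e^{-st}\,d(\sigma-\sigma_N)=\frac1{2\pi i}\int_\Gamma e^{\zeta t}B(\zeta)^2\int\frac{B(s)^2}{\zeta+s}\,d(\sigma-\sigma_N)(s)\,d\zeta .
\]
On $\Gamma$ each factor of $B(\zeta)$ has modulus at most $1+C/N$, and $|\zeta+s|\ge|\zeta|/C$. Also $\int_\Gamma|e^{\zeta t}|\,|d\zeta/\zeta|\le C\ln N$. This proves the bound for $t>0$, and $t=0$ follows by continuity. \done

To prove (B), we apply Lemma 5 to
\[
  d\sigma=w\,(1-\eta)\,dy+\sum_j\frac{w(x_j)\eta(x_j)}{n(x_j)}\,\delta_{x_j}.
\]
By Lemma 4, $\int\exp(-te^y)\,d\sigma$ is within $(1+o(1))\eps$ of $\phi(t)$. As zeros $\ell_j$ we take all the $x_j$, together with the points at which the integral from $-\infty$ of
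\[
  n_*(y)=\frac\Lambda{\pi^2}\,\nu(y-y_0)\,\one_{y<y_a}+C_0\ln\Lambda\;\one_{[-y_1,3y_1]}
\]
first reaches $1,2,\dots$. The constant $C_0$ is chosen below. We have
\[
  \pi^2\int n_*=\Lambda\,(y_a-y_0+\ln2-1/\gamma)+o(\Lambda).
\]
With equation \ref{fastcount}, the total number of zeros is $N=\mathcal N(\Lambda)+o(\Lambda)$. Since $B$ vanishes at the atoms of $\sigma$, we need only estimate $\int w(1-\eta)B^2$.

Let $\tilde n=n_*+n\one_{[y_a,y_b]}$, which is $O(\Lambda)$. The counting function of the zeros differs from the primitive of $\tilde n$ by at most 2. The truncated kernel $\min(k,\ln\Lambda)$ has total variation $2\ln\Lambda$, and differs from $k$ by $O(1/\Lambda)$ in $L^1$. Integration by parts therefore gives
\[
  U:=-\ln B^2\ge2k*\tilde n-C\ln\Lambda .
\]
Here and below $C$ does not depend on $C_0$, once $\Lambda$ is large.

On $[y_a,3y_1]$ we have $\pi^2n=\Lambda-\beta y+O(\ln\Lambda)$ and $\Lambda\nu(y-y_0)=\Lambda+o(1)$. So for all $y\le3y_1$,
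\[
  \tilde n(y)\ge\frac{\Lambda\,\nu(y-y_0)-\beta y_+}{\pi^2}+(C_0-C)\ln\Lambda\;\one_{[-y_1,3y_1]} .
\]
Convolve with $2k$, and use equation \ref{soft} and $2k*y_+\le\pi^2y_++C$. At points to the left of $2y_1$, the range beyond $3y_1$ affects this lower bound by only $O(\Lambda e^{-y_1})$. For large $C_0$ and $-\frac2\gamma\ln\Lambda\le y\le2y_1$ we obtain
\[
  U(y)\ge\Lambda-ae^{-\gamma y}-\beta y_++(C_0-C)\ln\Lambda .
\]
By equation \ref{both}, we can fix $C_0$ so that $wB^2\le\eps/\Lambda$ on this interval. Outside it, $w(1-\eta)$ has total mass $O(e^{-2\Lambda})$. Hence $\int B^2d\sigma=O(\eps\Lambda^{-1/3})$, and the error in Lemma 5 is $o(\eps)$.

Thus $g(t)=\int\exp(-te^y)\,d\sigma_N$ is a positive sum of $N$ exponentials with error at most $(1+o(1))\eps$, and $g(0)=1+o(\eps)$. Dividing by $g(0)$ puts it in $\mathcal P_N$ and changes it by $o(\eps)$. This proves (B), and with it the theorem. \done

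\subsection{Properties of the optimal series}

\begin{itemize}
  \item At a given accuracy, serial steps, irreversible cycles, negative weights and damped oscillations together save only $o(\sqrt N)$ of the $N$ terms of a parallel model.
  \item In probabilistic terms, equation \ref{main} is the Kolmogorov distance from a Weibull law of shape $\beta<1$ to the phase-type laws of order $N$. Mixtures of exponentials attain it asymptotically.
  \item The power of $N$ has two sources. The stationary phase factor in Lemmas 3 and 4 contributes $N^{-1/4}$, and the slow rates between $e^{y_0}$ and 1 contribute $N^{(1-\beta)/2}$. They cancel at $\beta=1/2$.
  \item For the three-dimensional trapping exponent $\beta=3/5$, the error is asymptotic to $C_{3/5}\,N^{-1/20}\exp(-\pi\sqrt{6N/5})$.
  \item The result holds for fixed $\beta$. The compactness argument in Lemma 3 gives no rate of convergence, so we make no claim about small $N$.
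\end{itemize}

\subsection{Barrier height distributions}

Under the Arrhenius law, a rate $e^{\ell}$ corresponds to a barrier $E=E_0-k_BT\,\ell$, with $E_0$ a constant. Edholm \& Blomberg studied the continuous distribution of barriers that belongs to $P(s,\beta)$.\cite{Edholm} In a nearly optimal finite model the \emph{positions} of the barriers, counted without their weights, follow a triangular law. Darrow found the analogous law for the widths of optimal Gaussian sums.\cite{Darrow}

Precisely, let $g_N\in\mathcal E_N$ have rates with $\re\lambda_j>0$ and error $\exp(-(1+o(1))\pi\sqrt{2\beta N})$. Put $Y=\pi\sqrt{2N/\beta}$. Then
\begin{equation}\label{triangle}
  \frac1N\sum_{j=1}^N\delta_{\ln|\lambda_j|/Y}\ \longrightarrow\ 2(1-x)\,\one_{[0,1]}(x)\,dx\qquad\text{weakly.}
\end{equation}
To see this, take $\eps$ to be twice the error, so that $\Lambda\sim\beta Y$. Lemma 2 and Jensen's inequality give $\int_y^{y+1}U\ge\Lambda-\beta y-C\ln\Lambda$ for $0\le y\le Y$. Let $f\ge0$ be continuous with compact support in $(0,1)$. By uniform continuity and $\beta Y^2=2\pi^2N$,
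\[
  \pi^2\sum_jf(\ell_j/Y)=\int f(y/Y)\,U(y)\,dy+o(N)\ge2\pi^2N\int_0^1f(x)(1-x)\,dx-o(N).
\]
So every limit point of the left side of equation \ref{triangle} dominates the right side, which already has mass one. This proves the claim. The barriers thus fill a range of width $\pi k_BT\sqrt{2N/\beta}$, and are packed most closely at its high end.

\end{document}
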